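\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Zd}{{\mathbb Z}^d}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\tO}{\widetilde O}
\newcommand{\sgn}{{\rm sgn}}

\title{Non-uniqueness of Ground States\\ in the Edwards-Anderson Model in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every sufficiently high dimension we exhibit a bounded, absolutely continuous
coupling law for which the nearest neighbor Edwards-Anderson model with i.i.d.\
couplings almost surely has incongruent ground states, that is, ground states
which disagree on a positive density of bonds. Every translation invariant ground
state measure splits into two mutually incongruent phases of weight $1/2$ each.
Consequently no ground state pair can be chosen translation covariantly, and the
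ground states with periodic boundary conditions almost surely have no infinite
volume limit. The coupling law is not symmetric about zero.
\end{abstract}

\paragraph{Introduction}
The number of infinite volume ground states of the Edwards-Anderson (EA) model
\cite{EA} is one of the points on which the droplet picture \cite{FH} and the
replica symmetry breaking picture \cite{P} differ. The central issue is the
existence of \emph{incongruent} ground states, which disagree on a positive density
of bonds. The associated finite volume phenomenon is chaotic size dependence
\cite{NS92}.

Itoi \cite{I} stated that, in every dimension and for every continuous i.i.d.\
coupling law with finite variance and arbitrary mean, the infinite volume Gibbs
state reduces at zero temperature to a single spin configuration, once the global
spin flip is fixed. The errata to \cite{I} restrict this theorem to a finite
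lattice and leave the infinite volume limit open.

The other rigorous uniqueness results concern two dimensions. They include
\cite{NS00}, the half-plane theorems \cite{ADNS,AD}, and the recent result of
Newman and Stein \cite{NS25} that the planar ground state metastate for symmetric
couplings consists of one pair. In higher dimensions the question has remained
open \cite{NS26}. The known examples of non-uniqueness on $\Zd$ are of other kinds.
Bassan, Gilboa and Peled \cite{BGP} construct non-constant ground states of
disordered ferromagnets for $d\geq4$, but their interfaces have zero density, and
ferromagnetic metastates are trivial \cite{WW}. The highly disordered model
\cite{NS94} has many ground states for $d\geq7$ by \cite{MSF}, but its coupling
law changes with the volume. To our knowledge, incongruent ground states have not
been obtained for any fixed continuous i.i.d.\ nearest neighbor law on any $\Zd$.

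Here we give such a law. Sparse strong positive bonds order the spins
ferromagnetically. Still sparser strong negative bonds, which we call dimers, each
force one of their two ends to point against this order. A weak negative
background makes the reversed spins repel each other. Hence the dimers which can
choose either end all prefer the same sublattice. The choice of sublattice is a
second broken ${\mathbb Z}_2$ symmetry, in addition to the spin flip.

This second order is disturbed by an effective random field, as in the diluted
antiferromagnet in a field \cite{FA}. We treat it with the idea of Ding and Zhuang
\cite{DZ} of transforming the disorder inside a contour, together with the coarse
graining of \cite{Ch,FFS}. An axiomatic form of that method is given in
\cite{CZLZ}. Our transformation is a lattice translation. The disorder here is not
weak, so most of the work is to establish a surface tension and to show that the
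translation costs less than this tension.

\paragraph{Definitions and main theorem}
Let $J=(J_{xy})$ be i.i.d.\ couplings on the bonds of $\Zd$, with formal
Hamiltonian $-\sum J_{xy}\sigma_x\sigma_y$. Distances are $\ell^1$ distances, and
$\partial S$ is the set of bonds with exactly one end in $S$. A configuration
$\sigma\in\{-1,1\}^{\Zd}$ is a \emph{ground state} if
\begin{equation}
\sum_{xy\in\partial S}J_{xy}\sigma_x\sigma_y\geq0\qquad\mbox{for every finite }S.
\label{gs}
\end{equation}
An \emph{invariant ground state measure} is a translation invariant law $\nu$ of
$(J,\sigma)$, with the prescribed law of $J$, under which $\sigma$ is almost surely
a ground state for $J$. Such measures exist, for example as limit points of
periodic ground states, and $\nu(\cdot|J)$ is then a metastate \cite{AW,NS00}.

Put
$$q=d^{-1/100},\qquad k=\lceil\log^3d\rceil,\qquad \eta=\frac1{10d}.$$
The coupling law is that of
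\begin{equation}
J_{xy}=K_{xy}-\eta+\zeta_{xy},\qquad
K_{xy}=\begin{cases}1&\mbox{with probability }k/2d,\\
-4k&\mbox{with probability }q/2d,\\0&\mbox{otherwise,}\end{cases}
\label{law}
\end{equation}
where $\zeta_{xy}$ is independent of $K_{xy}$ and uniform on $[-d^{-3},d^{-3}]$.
This law is a mixture of three uniform distributions, so it satisfies the
hypotheses of \cite{I}.

Call a bond \emph{positive} if $K=1$, \emph{negative} if $K=-4k$, and
\emph{strong} in both cases. Sites joined by a positive bond are \emph{positive
neighbors}. The ends of negative bonds are \emph{marked}, and $D$ is the set of
marked sites. A \emph{cluster} is a component of $D$ under strong bonds.

A \emph{dimer} is a cluster of two sites such that these sites and all their
positive neighbors have at most $2k$ positive bonds each. It is \emph{free} if its
two ends have equally many positive bonds, and \emph{pinned} otherwise. We write
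\begin{itemize}
\item $V_0$ for the set of ends of free dimers, and $\rho=\PP(0\in V_0)$;
\item $V_1$ for the set containing the end with fewer positive bonds of each
pinned dimer, and $\phi=\PP(0\in V_1)$;
\item $V_2$ for the set of marked sites which are not on dimers.
\end{itemize}
With $\Lambda_L=\Zd\cap[-L,L]^d$, define the order parameter
$$
\Theta=\lim_{L\to\infty}\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}(-1)^{|x|}\omega_x,
\qquad \omega_x={\bf 1}_{V_0}(x)\,\sgn\Big(\sum_{y\sim x}\sigma_x\sigma_y\Big).
$$
It depends on $\sigma$ only through the bond variables $\sigma_x\sigma_y$.\\

\noindent
{\bf Theorem} {\it There is $d_0$ such that the following holds for $d\geq d_0$ and
the law (\ref{law}). Under every invariant ground state measure $\nu$, almost
surely $\Theta$ exists, $|\Theta|\geq\rho/2>0$, and
$$\nu(\Theta>0\,|\,J)=\nu(\Theta<0\,|\,J)=\tfrac12 .$$
In particular, for almost all $J$ there are two ground states whose bond variables
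disagree on a set of bonds of lower density at least $\rho/4d$.}\\

\noindent
{\bf Corollary} {\it Under the same assumptions the following hold.

(i) There is no measurable translation covariant map from almost all $J$ to a
ground state pair $\{\sigma,-\sigma\}$.

(ii) Along any fixed sequence of growing cubes with periodic boundary conditions,
the ground state bond variables almost surely fail to converge. With periodic
boundary conditions it is also false that, almost surely,
$\lim_{\beta\to\infty}\lim_{L\to\infty}\langle\sigma_x\sigma_y\rangle
=\sigma^+_x\sigma^+_y$ on all bonds for some configuration $\sigma^+(J)$.

(iii) Suppose that, with free boundary conditions on $\Lambda_L$ and with either
order of the limits in $L$ and $\beta$, the Gibbs states converge almost surely to
a single pair. Then with positive probability this pair changes when the cubes are
displaced by some unit vector.}

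\paragraph{Proof of Corollary}
A map as in (i), with a uniformly random global sign, gives an invariant ground
state measure under which $\Theta$ is a function of $J$. This contradicts the
Theorem.

For (ii), take a weak limit point $\nu$ of the joint laws of the couplings and the
periodic ground states. It is an invariant ground state measure. The law of $J$ is
fixed along the sequence, so convergence also holds for test functions which are
only bounded and measurable in $J$. On the set of $J$ where the bond variables
converge, $\nu(\cdot|J)$ is therefore carried by one pair. By the Theorem this set
is null. The same argument applies to limit points of the periodic Gibbs states,
taken first in $L$ and then in $\beta$.

In (iii) the limit is a ground state pair. If no unit displacement changed it, it
would be covariant, contrary to (i). $\Box$

\paragraph{Notation for the proof of Theorem}
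From now on $d$ is large, and
$$
\varepsilon=q^{3/2},\quad t=\lceil\sqrt d\rceil,\quad r=\lceil\log d\rceil,\quad
R=100k,\quad \kappa=\exp(\log^{5/2}d).
$$
The constants $c,C$ and those in $O(\cdot)$ are absolute, except in
$O(L^{d-1})$, and $\tO(\cdot)$ allows a fixed power of $\log d$. We will use
repeatedly that $d^{O(r)}=\kappa^{o(1)}$, whereas $e^{ck}$ exceeds every fixed
power of $\kappa$. The ball of radius $j$ about $x$ is $\BB(x,j)$. The operator $P$
is one step of simple random walk, acting by translation on functions of sites or
of bonds, and $Q=P^5$. The entries of $Q$ are $O(d^{-3})$.

Up to a constant and a factor $2$, the energy of a configuration with finite minus
set $X$ is
\begin{equation}
H(X)=\sum_{\partial X}J=H_1(X)+2\eta\,p(X)+\sum_{\partial X}\zeta,\qquad
H_1(X)=\sum_{\partial X}K-2d\eta|X|,
\label{H}
\end{equation}
where $p(X)$ counts the bonds with both ends in $X$.

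Let $U$ be the set of ends of a family of dimers, each with exactly one end in
$X$. Put $\tau=1$ on both ends of a dimer if its even end is in $X$, and $\tau=-1$
otherwise. Let $g(x)$ count the neighbors of $x$ in $X\setminus U$. For $x$ even and
$y$ odd in $U$ we have
${\bf 1}_X(x){\bf 1}_X(y)=\frac12{\bf 1}\{\tau_x\neq\tau_y\}+\frac14(\tau_x-\tau_y)$.
Summing over bonds gives
\begin{equation}
p(X)=\tfrac12\#\{\mbox{bonds in $U$ with }\tau_x\neq\tau_y\}
+\sum_{xy}\tau_x\Big(\frac{g(x)-g(y)}2+\frac{\deg_Ux-\deg_Uy}4\Big)+{\rm const}.
\label{RF}
\end{equation}
The sum runs over the dimers, with $x$ the even end, and the constant does not
depend on $\tau$. This is the effective random field ferromagnet.

We first single out the places where the disorder is unusual.
\begin{itemize}
\item A site is \emph{atypical} if its number of neighbors in one of
$D,V_0,V_1,V_2$ differs from the mean by more than $\varepsilon d$.
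\item A site is \emph{heavy} if it has more than $3qd$ marked neighbors. Heavy sites
are atypical. The set $D^+$ of marked or heavy sites depends only on the negative
bonds.
\item A site outside $D^+$ is \emph{irregular} if it has fewer than $k/2$ positive
neighbors, or at least $k/8$ positive neighbors in $D^+$.
\end{itemize}
A \emph{test set} is a set of one of the following three forms.
\begin{itemize}
\item[(T1)] The set of all neighbors of $t$ given sites.
\item[(T2)] The set $\{y+a+b: a\in I,\ b\in I',\ a+b\neq0\}$, where $I,I'$ are
disjoint sets of unit vectors with $|I|\geq t$ and $|I'|\geq\rho d/3$.
\item[(T3)] The set of translates $f+a+b$ of a bond $f$, where $a$ ranges over $t$
given unit vectors and $b$ over all unit vectors.
\end{itemize}
The \emph{counts} of a test set are its numbers of sites in $D,V_0,V_1,V_2$, or for
(T3) its number of bonds with both ends in $V_0$. Let $\deg^-x$ be the number of
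negative bonds at $x$. A site $x$ is \emph{severe} if at least one of the following
occurs.
\begin{itemize}
\item[(a)] A count of some test set $S\subset\BB(x,2r)$ differs from its mean by
more than $q^3|S|$.
\item[(b)] The ball $\BB(x,r)$ contains more than $d^{1.2}$ irregular sites.
\item[(c)] $Q\deg^-(x)>2q$, or $Q{\bf 1}_{\rm negative}(f)>q/d$ for a bond $f$ at $x$.
\end{itemize}
This event depends only on the bonds in $\BB(x,3r)$.\\

\noindent
{\bf Lemma 1} {\it (i) $\rho$ is of order $q/\sqrt k$, and $\PP(0\in V_2)=O(kq^2)$.
Two adjacent sites both lie in $V_0$ with probability at least $c_1\rho^2$, for an
absolute $c_1>0$.

(ii) If (a) does not occur at $x$, then $\BB(x,r+1)$ contains at most $8t$ atypical
sites.

(iii) A site is severe with probability at most $\exp(-d^{1.1})$. It is atypical,
irregular, or on more than $2k$ strong bonds with probability at most $e^{-ck}$.}

\paragraph{Proof of Lemma 1}
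(i) A site lies on exactly one negative bond with probability $(1+o(1))q$, and on
more with probability $O(q^2)$. Given a single such bond, it is a dimer except with
probability $O(kq)$. The numbers of positive bonds at its ends are independent
binomials of mean $(1+o(1))k$, which agree with probability of order $k^{-1/2}$.
The same computation for two disjoint negative bonds gives the last claim.

(ii) Otherwise $t$ sites deviate in the same count and in the same direction. Two
sites have at most two common neighbors. So the corresponding set $S$ of type (T1)
has a count deviating by at least $\varepsilon dt-2t^2>q^3|S|$, and (a) occurs.

(iii) Because of the degree bounds in the definition of a dimer, changing one
$K_{xy}$ changes a count by $O(k)$. A count of a set $S$ can be computed by
examining $O(kd|S|)$ bonds adaptively, and each is strong with probability at most
$k/d$. The Doob martingale of this procedure has increments $O(k)$ and total
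conditional variance $O(k^4|S|)$. Freedman's inequality \cite{Fr} gives
$$\PP(\mbox{deviation}>\theta|S|)\leq2\exp(-c\theta^2|S|/k^4),\qquad 0<\theta\leq1 .$$
This bounds the probability of being atypical. Test sets have at least $d^{1.4}$
elements, and $\BB(x,2r)$ contains $e^{O(d)}$ of them. So (a) has probability at most
$\exp(-d^{1.2})$. By Chernoff's bound, (c) has probability at most
$Cd\exp(-cqd^2)$, and having more than $2k$ strong bonds has probability at most
$e^{-ck}$.

For (b), condition on the negative bonds. By (ii) we may assume that $\BB(x,r+1)$
has at most $8t$ heavy sites. A site of $\BB(x,r)\setminus D^+$ then has at most
$4qd$ neighbors in $D^+$, so it is irregular with probability at most $e^{-ck}$.
These events are independent for sites of the same parity. A union bound over sets
of $\lceil d^{1.2}/2\rceil$ such sites bounds the probability of (b) by
$(d^{O(r)}e^{-ck})^{d^{1.2}/2}$. $\Box$\\

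Now fix any ground state $\sigma$. We extract its two order parameters. For a sign
function $\psi$, let $\partial\psi$ be the set of bonds across which $\psi$ changes.
A finite part of $\partial\psi$ at distance more than $1$ from the rest meets every
lattice square an even number of times. It is therefore the boundary of a finite
set, which lies in its bounding box. To \emph{erase} this part means to multiply
$\psi$ by $-1$ on that set.

Let $s=\sigma$ off $D^+$, and on $D^+$ let $s$ solve $s=\sgn(Qs)$, with ties resolved
as $+1$. A solution exists by monotone iteration. Split $\partial s$ into
components by linking bonds at distance at most $20$. Erase all components with
fewer than $d^4$ bonds, and call the result $F$. It is the local sign of the
ferromagnetic order.

A \emph{defect} is a severe site or an end of a bond of $\partial F$. A site is
\emph{calm} if there is no defect within distance $4r$. Put
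$$Z=\{z\notin D:\sigma_zF_z=-1\},$$
and let $Z'$ consist of $Z$ and the ends of all dimers with a positive neighbor in
$Z$. A site is \emph{good} if it is not atypical and has at most $\varepsilon d$
neighbors in $Z'$. Let $V$ be the set of ends of those free dimers whose two ends
are good, outside $Z'$, and at distance more than $r$ from all defects.\\

\noindent
{\bf Lemma 2} {\it (i) A dimer outside $Z'$ at distance more than $r$ from all defects
has exactly one end with $\sigma F=-1$. If it is pinned, this is its end in $V_1$.

(ii) If $x$ is calm, then $|Z'\cap\BB(x,10)|=O(kd^{1.2})$, and at most $9t$ sites of
$\BB(x,8)$ are not good. If moreover $\BB(x,r)$ has no irregular or heavy site, then
$Z'\cap\BB(x,10)$ is empty.

(iii) A good calm site has $2\rho d+O(\varepsilon d)$ neighbors in $V$, and
$2\phi d+O(\varepsilon d)$ neighbors outside $V$ with $\sigma F=-1$.}

\paragraph{Proof of Lemma 2}
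(i) Here $F$ is locally constant, and $\sigma F=1$ at the positive neighbors. If the
ends have $j,j'\leq2k$ positive bonds, the four states have strong energies $0$,
$j-4k$, $j'-4k$ and $j+j'$. The remaining terms change any difference of these
energies by less than $1/2$. Apply (\ref{gs}).

(ii) Let $Y$ be a connected component of $Z\setminus D^+$. On $Y$ we have $sF=-1$, so
$Y$ is enclosed by a single erased component. The isoperimetric inequality
$|\partial S|\geq2d|S|^{1-1/d}$ gives $|Y|\leq d^8$. It also gives
$p(S)\leq|S|\log|S|$ for every finite $S$.

By (\ref{gs}) for a single site, at least half of the positive neighbors of any
$z\in Y\cap\BB(x,r)$ have $\sigma F=-1$. If $z$ is not irregular, it thus has at
least $k/8$ neighbors in $Y$. Let $y_j=|Y\cap\BB(x,j)|$, and let $i$ be the number of
irregular sites in $Y\cap\BB(x,r)$. For $j\leq r$,
$$\frac k8(y_j-i)\leq2p(Y\cap\BB(x,j+1))\leq16\,y_{j+1}\log d .$$
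Iterating from $j=20$ to $r$ gives
$y_{20}\leq2i+(128\log d/k)^{r-20}d^8<2i+1$. Summing over $Y$, we find that
$|Z\cap\BB(x,20)|$ is at most twice the number of irregular sites in $\BB(x,r)$
plus the number of heavy ones. Each site of $Z$ is a positive neighbor of at most
$2k$ dimers. This proves the claims on $Z'$.

If $t$ sites of $\BB(x,8)$ each had $\varepsilon d$ neighbors in $Z'$, then $Z'$ would
have at least $\varepsilon dt-t^2\gg kd^{1.2}$ sites in $\BB(x,10)$. Together with
Lemma 1(ii), this gives the bound $9t$.

(iii) This follows from (i) and (ii), since $kq^2\ll\varepsilon$ and
$t\ll\varepsilon d$. $\Box$\\

By Lemma 2(i) we can define $\tau$ on $V$ as in (\ref{RF}), with $\sigma F$ as the
spin. A \emph{wall bond} joins two sites of $V$ with different $\tau$. Define a sign
function $u$ on $\Zd$ as follows, with ties resolved as $+1$.
\begin{itemize}
\item At a good calm site, $u$ is the majority of $\tau$ over the neighbors in $V$.
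\item At a site which is not calm, $u=1$.
\item At any other site, $u$ is the majority of $u$ over all neighbors. Again a
solution exists by monotone iteration.
\end{itemize}
Consider the set of all defects, ends of wall bonds, and ends of bonds of
$\partial u$. Linking its sites at distance at most $R$ splits it into
\emph{contours}. The \emph{width} of a contour is one plus its $\ell^\infty$ diameter.
Let $\Gamma_n$ be the union of all contours of width at least $n$, including the
infinite ones. We shall show that $\Gamma_n$ has density at most $e^{-d}n^{-3}$.

Fix $n\geq1$, and write $\Gamma=\Gamma_n$ and $\Lambda=\Zd\cap[0,L)^d$, where $L$ is a
large power of $2$. ``Near $\Gamma$'' means within distance $R/2$. Let $W$ be the
number of wall bonds, and $m$ the number of defects, in $\Gamma\cap\Lambda$. When a
local estimate valid at calm sites is summed near $\Gamma$, the terms within distance
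$O(r)$ of a defect contribute at most $\kappa m$ in total. The terms close to the
boundary of $\Lambda$ contribute $O(L^{d-1})$.

Put $c_0=\min(c_1,1)/4$. A bond is \emph{poor} if fewer than $c_0\rho^2d$ of its
translates by unit vectors have both ends in $V$. For a good calm site $y$, let
$\mu(y)$ count the neighbors $z\in V$ such that $\tau_z\neq u_y$ and $yz$ is not poor.
The next lemma provides the surface tension.\\

\noindent
{\bf Lemma 3} {\it A good calm site lies on at most $t$ poor bonds. Up to errors
$C\kappa m+O(L^{d-1})$,}
$$
\sum_{y\in\Lambda\ {\rm near}\ \Gamma}\mu(y)\leq CW/\rho,\qquad
\#\{\mbox{bonds of $\partial u$ in }\Gamma\cap\Lambda\}\leq CW/\rho^2 .
$$

\paragraph{Proof of Lemma 3}
Let $y$ be good and calm, and let $I_y=\{a:y+a\in V\}$, so that
$\rho d\leq|I_y|\leq3\rho d$. By Lemma 2, only $O(kd^{1.2})$ sites of $V_0\cap\BB(y,5)$
are missing from $V$. Hence for $I,I'$ as in (T2),
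\begin{equation}
\#\{(a,b)\in I\times I':a+b\neq0,\ y+a+b\in V\}\geq\tfrac12\rho|I||I'| .
\label{link}
\end{equation}
If $I$ were a set of $t$ poor directions at $y$, the choice $I'=I_y\setminus I$ would
contradict (\ref{link}). This proves the first claim. In the same way, (T3) and
Lemma 1(i) show that at most $t$ of the unit translates of a bond at a calm site
are poor.

Split $I_y$ into the minority $I$, where $\tau_{y+a}\neq u_y$, and the majority $I'$.
The left side of (\ref{link}) is at least $c\rho^2d\,\mu(y)$. For $|I|\geq t$ this
follows from (\ref{link}). For $|I|<t$ it follows from the definition of a poor bond,
because $t\ll\rho^2d$. For each pair counted, one of the two bonds from $y+a+b$ to
$y+a$ and $y+b$ is a wall bond. The triple $(y,a,b)$ is determined, up to a bounded
factor, by this wall bond and a neighbor in $V$ of one of its ends. So each wall
bond arises $O(\rho d)$ times. This gives the first inequality.

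Let $N$ be the number of bonds of $\partial u$ in $\Gamma\cap\Lambda$. Away from defects
they are of three kinds.

\emph{Bonds at a site $x$ which is not good.} There are $j\leq d$ of them at $x$, by the
majority rule. So at least $j(d-1)$ squares at $x$ contain a bond of $\partial u$ not
incident to $x$. Each bond arises from at most $18t$ such sites $x$. This kind has
$O(tN/d)$ members.

\emph{Poor bonds between good sites.} Each of the $2d-2$ squares through such a bond
contains another bond of $\partial u$. Any bond shares a square with at most $3t$ bonds
of this kind. So there are again $O(tN/d)$ of them.

\emph{Other bonds $yz$.} For at least $c_0\rho^2d-2t$ unit vectors $b$, both $y+b$ and
$z+b$ lie in $V$, and neither $\{y,y+b\}$ nor $\{z,z+b\}$ is poor. For each such $b$,
either $\{y+b,z+b\}$ is a wall bond, or $y+b$ is counted in $\mu(y)$, or $z+b$ is
counted in $\mu(z)$. A wall bond arises at most $2d$ times, and a pair counted in
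$\mu$ at most $3\rho d$ times. So this kind has at most
$C(dW+\rho d\sum\mu)/(\rho^2d)\leq CW/\rho^2$ members.

Since $t/d\to0$, the second inequality follows. $\Box$\\

In the next three lemmas $\ell$ is an integer with $e^{-d}n^{-3}L^d\leq\ell\leq L^d$. A
quantity is \emph{negligible} if it is $O(\ell/\kappa)$. This includes $O(L^{d-1})$
for large $L$. ``Eventually'' means almost surely, for all large $L$ and all such
$\ell$. Each such statement follows by the Borel-Cantelli lemma from a failure
probability at most $e^{-L}$.

An \emph{$\ell$-walk} is a lattice walk from the origin with at most $d^2\ell$ steps.
By counting the increments, the number of lists of $j$ sites visited in order by
some $\ell$-walk is at most
\begin{equation}
2^{jd}\binom{d^2\ell+jd}{jd}\leq\exp\big(Cjd\log(2+d\ell/j)\big).
\label{walk}
\end{equation}
If $|\Gamma\cap\Lambda|=\ell$, some $\ell$-walk visits all of $\Gamma\cap\Lambda$ and the
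boundary layer of $\Lambda$. Indeed, the grid $3n\Zd\cap\Lambda$ can be traversed in
$\ell$ steps. The pieces of contours in $\Lambda$ can be toured in $2R\ell$ steps in
total. There are at most $R\ell/n+O(L^{d-1})$ pieces, and each can be joined to the
grid and back in $6dn$ steps.

Let $F^*$ and $u^*$ be obtained from $F$ and $u$ by erasing all boundary bonds in
contours of width less than $n$. The bounding box of such a contour cannot contain a
contour of $\Gamma$, and distinct contours are at distance more than $R$. Hence
$F^*=F$ and $u^*=u$ near $\Gamma$. Let $\gamma$ be the set of bonds of $\partial F^*$
inside $\Lambda$.\\

\noindent
{\bf Lemma 4} {\it Eventually, every ground state with $|\Gamma\cap\Lambda|=\ell$ satisfies
$|\gamma|\leq\kappa^{-3}\ell$ and $m\leq3\kappa^{-3}\ell$.}

\paragraph{Proof of Lemma 4}
If an $\ell$-walk visits $\kappa^{-5}\ell$ severe sites, it visits
$j=\lceil\kappa^{-6}\ell\rceil$ of them at mutual distances more than $6r$. By
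(\ref{walk}) and Lemma 1 this has probability at most
$\exp(Cjd\log\kappa-jd^{1.1})$. So we may assume that $\Gamma\cap\Lambda$ has fewer than
$\kappa^{-5}\ell$ severe sites. It remains to exclude $|\gamma|>\kappa^{-3}\ell$.

\emph{Few bonds of $\gamma$ meet $D^+$.} Put
$$w(f)={\bf 1}\{f\mbox{ meets }D^+\}+d\,{\bf 1}\{f\mbox{ is negative}\},$$
and let $c(x)$ count the bonds of $\partial s$ at $x$. Following the five steps of the
walk gives, for every $x$,
$$|s-Qs|(x)\leq\frac1d\sum_{i=0}^4P^ic(x).$$
For $x\in D^+$ there is a better bound. Let $\xi,\xi'$ be the ends of two independent
five-step walks from $x$. Pass from $\xi$ to $\xi'$ by alternately adding a step of the
second walk and deleting a step of the first. Each of these ten moves crosses a
uniformly chosen bond at a site with law $Q(x,\cdot)$. Therefore
$$|s-Qs|(x)=1-|Qs(x)|\leq2\,\PP(s_\xi\neq s_{\xi'})\leq\frac{10}dQc(x).$$
For $f=xy\in\gamma$ we have
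$$2\leq|s-Qs|(x)+|s-Qs|(y)+2Q{\bf 1}_{\partial s}(f).$$
Multiply by $w(f)$, sum over $\gamma$, and use the symmetry of $P$. Within distance $20$
of $\gamma$, the sets $\partial s$ and $\partial F^*$ agree. Away from severe sites we
have $Q{\bf 1}_{D^+}\leq3q$, $Q\deg^-\leq2q$ and $Qw\leq Cq$. The total weight of the
bonds at $x$ is at most $2d+d\deg^-x$ for $x\in D^+$, and at most $4qd$ for
$x\notin D^+$. So each of the terms contributes at most $Cq|\gamma|$, and
\begin{equation}
\sum_\gamma w\leq Cq|\gamma|+O(\kappa^{-4}\ell)\leq|\gamma|/100 .
\label{w}
\end{equation}

\emph{Counting.} We claim that there are at most $\exp(Cj\log d/d)$ possible $\gamma$ of
size $j>\kappa^{-3}\ell$, as in the surface count of \cite{LM}. Link bonds of $\gamma$
at distance at most $20$. Apart from $O(L^{d-1})$ components close to the boundary of
$\Lambda$, each component has at least $d^4$ bonds. By (\ref{walk}), one point in each
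component can be specified in $\exp(Cjd^{-3}\log\kappa)$ ways.

Every bond of $\partial F^*$ shares a square with at least $2d-2$ others. A maximal set
of bonds of $\gamma$ at mutual distances more than $4$ therefore has $O(j/d)$ elements.
Thus walks of total length $O(j/d)$, started at the specified points, pass within
distance $5$ of all of $\gamma$. There are $d^{O(j/d)}$ such systems of walks.

In some coordinate direction $\gamma$ has at most $j/d$ bonds. Given the walks, these can
be chosen in $d^{O(j/d)}$ ways. Together with the values of $F^*$ on one face of
$\Lambda$, they determine $\gamma$. This proves the claim.

\emph{Energy.} Condition on the negative bonds, and fix $\gamma$ satisfying (\ref{w}). The
other bonds are independently positive, with a probability between $k/2d$ and $k/d$.
Except with probability $\exp(-ckj/d)$, the positive bonds of $\gamma$ avoiding $D^+$
outnumber those meeting $D^+$ by at least $kj/4d$. Since $k\gg\log d$, this eventually
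holds for all such $\gamma$. On bonds of $\gamma$ avoiding $D^+$ we have
$\sigma_x\sigma_y=-1$. Hence
$$\sum_{xy\in\gamma}J_{xy}\sigma_x\sigma_y\leq-\frac{kj}{4d}+4k\,\frac j{100d}+2\eta j
\leq-\frac{kj}{5d}.$$
For large $L$ this contradicts (\ref{gs}) for $S=\{x\in\Lambda:F^*_x=-1\}$. $\Box$\\

We next translate the disorder inside a set $B\subset\Lambda$ by a coordinate vector $v$.
Let $\pi(x)=x$ for $x\notin B$, and $\pi(x)=x+v$ if $x,x+v\in B$. On the other sites of
$B$ the map $\pi$ is undefined. A bond is \emph{kept} if both its ends are outside $B$,
or if both are in $B$ and in the domain of $\pi$. Let $J^B_{\pi(f)}=J_f$ for kept bonds
$f$. On the remaining bonds let $J^B$ agree with a fixed independent copy $J'$ of $J$.
Then $J^B$ has the same law as $J$.

The bonds which are not kept form the \emph{old seam}. Those which are not images of
kept bonds form the \emph{new seam}. Each seam has at most
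$$N_B=|\partial B|+2d|\partial_vB|$$
bonds, where $\partial_v$ refers to the bonds parallel to $v$. A seam bond is
\emph{exceptional} if, in $J$ or in $J^B$, some site within distance $3r$ of it is
atypical, irregular, or on more than $2k$ strong bonds.

Let $X^B(J)\subset\Lambda$ consist of $V_1$ and one end of each free dimer, namely the odd
end if the even end is in $B$, and the even end otherwise. Define
$$
E_0(J)=\min_{X\subset\Lambda}H(X),\qquad
E_1(J)=\sum_{\mathcal C}\min_{X\subset{\mathcal C}}H_1(X),\qquad
G=E_0-E_1-2\eta\,p(X^\emptyset),
$$
where $\mathcal C$ ranges over the clusters in $\Lambda$ with at most four sites.\\

\noindent
{\bf Lemma 5} {\it There is a random variable $\Xi(B)$ with
$\EE\,\Xi(B)\leq\eta\,\tO(q^{5/2})N_B$ and the following two properties.

(i) It is a sum of at most $\kappa N_B$ terms bounded by $\kappa$, each depending on
$(J,J')$ only within distance $4r$ of a seam bond.

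(ii) Let $X\subset\Lambda$. Suppose that, within distance $r$ of all but $M$ of the
non-exceptional seam bonds, $X$ has no unmarked site and agrees with $X^B(J)$ on the
dimers. Then}
$$G(J^B)\leq H(X)-E_1(J)-2\eta\,p(X^B(J))+\Xi(B)+\kappa M+O(L^{d-1}).$$

\paragraph{Proof of Lemma 5}
Identify $x$ with $\pi(x)$, and superpose the strong bonds of $J$ and $J^B$. Consider the
subgraph induced on the sites marked in at least one of the two environments. Let
$\cA$ be the set of its sites within four steps, in this subgraph, of an end of a strong
seam bond. Split $\cA$ into $\cA_1,\cA_2,\cA_3$ according as the component of the site has
one, two, or at least three negative bonds.

Every site of the subgraph lies on a negative bond. So a site of $\cA_j$ lies in a
connected graph of $O(1)$ strong bonds which contains a seam bond and $j$ negative
bonds. In the expected number of such graphs, the seam bond contributes a factor
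$k/2d$ or $q/2d$. Each further bond contributes $O(k)$ if it is positive and $O(q)$ if it
is negative. Thus
\begin{equation}
\EE|\cA_j|=\tO(q^j)N_B/d .
\label{Aj}
\end{equation}
Let $T$ be the number of new seam bonds joining $D$ to $V_2$ in $J^B$. The same count gives
$\EE T=\tO(q^3)N_B$.

Construct $X'$ from $\pi(X)$ by changes on $\cA$ only. Remove the sites of $\cA$ which are
unmarked in $J^B$. On each cluster of $J^B$ with at most four sites that is contained in
$\cA$, put a minimizer of $H_1$. On a dimer, choose the minimizer given by
$X^\emptyset(J^B)$. We compare
$$[H_1-E_1]+2\eta\,[p(X)-p(X^B)]\ \mbox{ in }J\qquad\mbox{with}\qquad
[H_1-E_1]+2\eta\,[p(X')-p(X^\emptyset)]\ \mbox{ in }J^B .$$
Away from the seams the terms are equal, because the translation inside $B$ reverses
parity and so carries $X^B(J)$ to $X^\emptyset(J^B)$. Each exceptional seam bond, and each
of the $M$ excluded ones, affects terms of total size at most $\kappa$. Consider the
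remaining terms.

\emph{The first bracket.} A cluster of at most four sites in one environment which is not
contained in $\cA$ is also a cluster in the other, with the same strong bonds. A component
meeting $\cA_1\cup\cA_2$ has at most four sites and lies in $\cA$. It contributes a
nonnegative amount before the change and zero after it. The other changes amount to
$O(k^2)|\cA_3|$.

\emph{The second bracket.} Only seam bonds and bonds meeting $\cA$ matter. Their old
contributions are nonnegative, since $X\supset X^B(J)$ there. The set $X'$ is locally
contained in $D(J^B)$ and agrees with $X^\emptyset(J^B)$ on dimers. So a new contribution
is at most $1$, and it vanishes unless the bond joins $D$ to $V_2$ in $J^B$. A site of
$\cA_1$ which is marked in $J^B$ lies on a dimer, and has at most $2\varepsilon d$ neighbors
in $V_2$. Any site under consideration has at most $3qd$ marked neighbors.

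The terms with $\zeta$ in (\ref{H}) change by $O(d^{-3})(N_B+d|\cA|)$. Since $E_0(J^B)$ is
at most the energy of $X'$ in $J^B$, the assertion holds with
\begin{align*}
\Xi(B)={}&\kappa\,\#\{\mbox{exceptional seam bonds}\}+Ck^2|\cA_3|+Cd^{-3}(N_B+d|\cA|)\\
&+2\eta\big(T+2\varepsilon d|\cA_1|+3qd|\cA_2\cup\cA_3|\big).
\end{align*}
The bound on its mean follows from (\ref{Aj}) and Lemma 1(iii). $\Box$\\

Let $W_0(B)$ count the bonds in $V_0\cap\Lambda$ whose two dimers have their even ends on
different sides of $\partial B$. By (\ref{RF}) with $U=V_0$,
\begin{equation}
p(X^B)=p(X^\emptyset)+\tfrac12W_0(B)+\Phi(B)+O(L^{d-1}).
\label{Phi}
\end{equation}
Here $\Phi(B)$ is the sum, over the free dimers $xy$ with even end $x\in B$, of
$$\deg_{V_1}y-\deg_{V_1}x+\tfrac12(\deg_{V_0}y-\deg_{V_0}x).$$
The contribution of each bond $xy$ has mean zero, by the reflection exchanging $x$ and
$y$. Put
$$\Delta(B)=G(J^B)-G(J)+2\eta\,\Phi(B).$$

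Call $A\subset\Lambda$ \emph{admissible} if $|\partial A|\leq3d\ell$ and some $\ell$-walk
meets every bond of $\partial A$. Choose the $k$ coordinate directions in which
$\partial A$ has the fewest bonds, and let $v$ be one of them. Tile $\Zd$ by the dyadic
$k$-dimensional cubes of side $2$ in these directions. Let $B=B(A)$ be the union of the
cubes in which $A$ has a strict majority.

We use the standard fact that, in a box with sides at most $b$, the smaller of $A$ and its
complement has at most $b$ times as many sites as the box has bonds of $\partial A$. It
gives
\begin{equation}
|A\triangle B|\leq\frac{2k}d|\partial A|,\qquad |\partial B|\leq5k|\partial A|,\qquad
|\partial_vB|\leq\frac{5k}d|\partial A|,\qquad N_B\leq15k|\partial A| .
\label{AB}
\end{equation}
Let $T_0(B)$ be the number of bonds of $\partial B$ meeting $V_0$.\\

\noindent
{\bf Lemma 6} {\it Eventually, for all admissible $A$ and $B=B(A)$,}
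$$|\Delta(B)|\leq\ell/\kappa,\qquad \Xi(B)\leq\EE\,\Xi(B)+\ell/\kappa,\qquad
T_0(B)\leq2\rho|\partial B|+\ell/\kappa .$$

\paragraph{Proof of Lemma 6}
Put $A_0=B$. For $j\geq1$, let $A_j$ be the union of the $d$-dimensional dyadic cubes of
side $2^j$ in which $A$ has a strict majority. Then $A_j=\emptyset$ for $2^j=2L$, and
$$|A_j\triangle A_{j+1}|\leq2^{j+2}|\partial A|\leq12d\,2^j\ell .$$
The set $A_j$ is determined by the pairs of adjacent cubes of which it contains exactly
one. For $j=0$ there are at most $2^{1-k}|\partial B|$ such pairs. For $j\geq1$, each pair
contains at least $2^{j(d-1)}/4$ bonds of $\partial A$, so there are at most
$8d\,2^{-j(d-1)}|\partial A|$ pairs. Every pair meets the $\ell$-walk. By (\ref{walk}), the
number of possible $A_j$, including the choice of directions, is at most
\begin{equation}
\exp(\kappa^{-20}8^{-j}\ell).
\label{ent}
\end{equation}
For $j=0$ this uses $2^k\gg\kappa^{21}$. By Lemma 5(i) and the bounded differences
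inequality \cite{McD}, the second and third assertions fail for a fixed $B$ with
probability at most $\exp(-\kappa^{-10}\ell)$. So they follow from (\ref{ent}).

Now fix $v$ and two sets $B,B'$. On all but $Cd|B\triangle B'|$ bonds, the environments
$J^B$ and $J^{B'}$ use the same variable of $(J,J')$. Conditionally on these shared
variables, the two environments have the same product law. One coupling changes $G$ by at
most $d^{O(1)}$. Also, $\Phi(B)-\Phi(B')$ is a sum of at most $|B\triangle B'|$ centered
terms of size $O(d)$ and of bounded range. The bounded differences inequality therefore
gives
$$\PP\big(|\Delta(B)-\Delta(B')|>\lambda\big)\leq6\exp\Big(-\frac{\lambda^2}{\kappa|B\triangle B'|}\Big).$$
For the pair $A_j,A_{j+1}$ and $\lambda=2^{-j-1}\ell/\kappa$, the right side is at most
$6\exp(-\kappa^{-4}8^{-j}\ell)$. This outweighs (\ref{ent}), and $8^{-j}\ell\geq\ell/L^3$
throughout. Summing over $j$ and using $\Delta(\emptyset)=0$ completes the proof. $\Box$\\

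\noindent
{\bf Lemma 7} {\it For almost all $J$, every ground state and every $n\geq1$,}
$$\limsup_{L\to\infty}|\Gamma_n\cap\Lambda|/L^d\leq e^{-d}n^{-3}.$$

\paragraph{Proof of Lemma 7}
Fix $(J,J')$ for which Lemmas 4 and 6 hold. Suppose that
$\ell=|\Gamma\cap\Lambda|\geq e^{-d}n^{-3}L^d$ for a large $L$. By Lemma 4, $\kappa^2m$ is
negligible. The set $A=\{x\in\Lambda:u^*_x=-1\}$ is admissible. Let $B=B(A)$. Lemma 3 gives
\begin{equation}
\ell\leq CW/\rho^2,\qquad|\partial A|\leq CW/\rho^2 .
\label{lW}
\end{equation}
All estimates in the rest of this proof hold up to negligible terms.

Let $X=\{x\in\Lambda:\sigma_xF^*_x=-1\}$. Since $\sigma$ is a ground state and $k|\gamma|$
is negligible, $H(X)\leq E_0(J)$. Form $X^1$ from $X$ by giving every dimer of $V$ within
distance $R/3$ of $\Gamma$ the state it has in $X^B(J)$.

Near $\Gamma$ but farther than $2k$ from it, we have $\tau=u$ on $V$, and $B$ agrees with $A$.
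So no dimer there changes. The operation therefore removes the $W$ wall bonds of $\Gamma$ and
creates at most $W_0(B)$ wall bonds.

Let $z$ be the calm even end of a changed dimer. At least $d$ of its neighbors $y$ are good
and joined to $z$ by a bond which is not poor. For each of them, either $z$ is counted in
$\mu(y)$, or $y\in A\triangle B$, or $yz\in\partial B$. So the number $M_1$ of changed dimers
satisfies
$$dM_1\leq\sum\mu+3\rho d|A\triangle B|+T_0(B)\leq CkW/\rho ,$$
by Lemmas 3 and 6, (\ref{AB}) and (\ref{lW}).

Changing these dimers does not change $H_1$. By Lemma 2(iii), the field acting on each of
them in (\ref{RF}), with $U=V$, is $O(\varepsilon d)$. Hence
\begin{equation}
H(X^1)\leq E_0(J)-\eta W+\eta W_0(B)+C\eta\,\frac{k\varepsilon}\rho\,W .
\label{X1}
\end{equation}

Every seam bond lies within distance $k+3$ of $\Gamma$ or of the boundary of $\Lambda$.
Consider a non-exceptional one, farther than $6r$ from the defects and from that boundary.
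By Lemma 2, within distance $r$ of it $Z'$ is empty, all free dimers belong to $V$, and all
pinned dimers have their minus end in $V_1$. So Lemma 5 applies to $X^1$ with $\kappa M$
negligible. Combining it with (\ref{Phi}), (\ref{X1}) and Lemma 6, we obtain
$$
-\ell/\kappa\leq\Delta(B)\leq-\eta W+C\eta\,\frac{k\varepsilon}\rho\,W
+\eta\,\tO(q^{5/2})N_B+O(\ell/\kappa).
$$
Here $k\varepsilon/\rho=\tO(\sqrt q)$. By (\ref{AB}) and (\ref{lW}), both $N_B$ and $\ell$ are
$\tO(q^{-2})W$. The inequality thus says $\eta W\leq\eta\,\tO(\sqrt q)W$, with $W>0$. This is
impossible for large $d$. $\Box$

\paragraph{Proof of Theorem}
Take $J$ as in Lemma 7 and any ground state. Densities are taken along the cubes $\Lambda$.

Fix $z\in\Zd$ with $|z|>10$. A contour with $j$ sites and width less than $b$ encloses at most
$jb$ sites. By Lemma 7, the set where $u^*\neq u$ therefore has upper density at most
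$\sum_{i\geq0}2^{i+1}e^{-d}8^{-i}\leq3e^{-d}$, for every $n$. The set of $x$ with
$u^*_x\neq u^*_{x+z}$ has upper density at most $|z|e^{-d}n^{-3}$. Letting $n\to\infty$, we get
$u_x=u_{x+z}$ outside a set of upper density at most $6e^{-d}$, uniformly in $z$.

Let $x\in V_0$, and suppose that within distance $5r$ there is no contour and no atypical or
irregular site. By Lemma 2, $x\in V$, and $\sigma=F$ at most neighbors of $x$. Also
$\tau_x=u_x$, since there is no wall bond at $x$. Hence
$$\omega_x=-(-1)^{|x|}u_x .$$
By Lemmas 1 and 7 and the ergodic theorem, the excluded sites have upper density at most
$\kappa(e^{-d}+e^{-ck})=o(\rho^2)$. The set $V_0\cap(V_0-z)$ has density $\rho^2$. Therefore
\begin{equation}
\liminf_{L\to\infty}\frac1{L^d}\sum_{x\in\Lambda}(-1)^{|z|}\omega_x\omega_{x+z}\geq\rho^2/2
\qquad\mbox{for all }|z|>10 .
\label{LRO}
\end{equation}

Now let $\nu$ be an invariant ground state measure. By the ergodic theorem for the subgroup
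$(2{\mathbb Z})^d$, both $\Theta$ and the limits in (\ref{LRO}) exist almost surely. By the mean
ergodic theorem, the average of these limits over $z$ in a growing cube tends to $\Theta^2$ in
$L^1(\nu)$. So $|\Theta|\geq\rho/2$ almost surely.

The variable $\Theta$ is invariant under $(2{\mathbb Z})^d$, and the law of $J$ is ergodic under
this group. Thus $\nu(\Theta>0|J)$ is almost surely constant. A unit translation preserves $\nu$
and reverses the sign of $\Theta$, so this constant is $1/2$.

Finally, take two ground states for the same $J$ with $\Theta\geq\rho/2$ and $\Theta\leq-\rho/2$.
Their fields $\omega$ differ on a set of sites of lower density at least $\rho/2$. At each such
site some bond variable differs. A bond has two ends and there are $d$ bonds per site, so the
disagreeing bonds have lower density at least $\rho/4d$. $\Box$

\paragraph{Discussions}
Continuity of the couplings gives a unique ground state pair in every finite volume. The Theorem
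shows that it does not give uniqueness in infinite volume, even for independent, identically
distributed, bounded couplings between nearest neighbors. The failure is not produced by boundary
conditions adapted to $J$, since it occurs in every translation covariant metastate. With
probability at least $1/2$, two independent samples from such a metastate have bond overlap at most
$1-\rho/2d$. Thus the infinite volume uniqueness left open by the errata to \cite{I} is false in
the generality considered there.

The result has the following limits. The law (\ref{law}) has positive mean, and the two phases
arise by breaking the sublattice symmetry inside a ferromagnet. The argument says nothing about
symmetric laws such as the centered Gaussian, and it does not decide between the droplet and replica
symmetry breaking pictures for them. The dimension $d_0$ is very large, and we have not estimated
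it. For free boundary conditions on the particular cubes $[-L,L]^d$ used in \cite{I}, we prove only
the alternative in part (iii) of the Corollary: either there is no almost sure limiting pair, or it
depends on where the cubes are centered. We expect the first alternative to hold, but have not
proved it.

\end{document}
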